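\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cab}{\mathscr{C}_{a,b}}
\newcommand{\ring}{\mathscr{R}}
\newcommand{\la}{\lambda}
\newcommand{\oo}{\Omega}
\newcommand{\bd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\J}{\mathrm{J}_{\lambda}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal convex sets in a ring]{Optimal convex sets in a ring: a short proof by chords and tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Bianchini and Henrot which determines, in terms of $\la$, whether the minimizers of $\la|\oo|-P(\oo)$ among planar convex sets lying between two concentric discs are discs or polygons. The proof compares an arc of the boundary with its chord and with the tangents at its endpoints. It uses neither first nor second order optimality conditions.
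\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric inequality bounds the perimeter $P(\oo)$ of a planar set from below in terms of its area $|\oo|$. There is no opposite bound, even for convex sets, unless long and thin shapes are ruled out, for instance by confining the boundary to a ring. The competition between a large perimeter and a small area is then measured by the functional
$$
\J(\oo)=\la|\oo|-P(\oo),\qquad \la\ge0 .
$$

Problems of this kind often have polygonal solutions. J.~Favard \cite{F} found them when maximizing $P(\oo)/\sqrt{|\oo|}$ in a ring, and B.~Bogosel \cite{Bo} when maximizing the perimeter of a convex subset of a disc with given area. J.~Lamboley and A.~Novruzi \cite{LN} explained the phenomenon for a large class of functionals, by means of second order optimality conditions for the convexity constraint.

This paper is concerned with the problem
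\begin{equation}\label{PB}
\min_{\oo\in\Cab}\J(\oo),\qquad
\Cab=\{\oo\subseteq\R^2 \text{ compact and convex}:\ D_a\subseteq\oo\subseteq D_b\},
\end{equation}
where $0<a<b$ and $D_r=\{|x|\le r\}$. Minimizers exist because, for the Hausdorff distance, $\Cab$ is compact by Blaschke's selection theorem, and area and perimeter are continuous on it (see \cite{S}). Our purpose is to give a short proof of the following result of C.~Bianchini and A.~Henrot \cite[Theorem 1.1]{BH}.

\begin{theorem}\label{main}
Problem \eqref{PB} has a solution for every $\la\ge0$, and every solution $\oo$ satisfies:
\begin{itemize}
\item $\oo=D_b$ if $0\le\la\le\frac1{2b}$;
\item $\oo$ is a polygon if $\frac1{2b}<\la<\frac2a$;
\item $\oo=D_a$ if $\la>\frac2a$.
\end{itemize}
\end{theorem}

The second item is Corollary \ref{polygon} below, and the other two form Theorem \ref{discs}. The value $\la=2/a$ is treated in Remark \ref{critical}.

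Each of the two thresholds comes from one way of writing $\J$. Let $K$ be a compact convex set with nonempty interior and outer unit normal $\nu$. The divergence theorem gives $2|K|=\int_{\bd K}\langle x,\nu\rangle\,ds$, that is
\begin{equation}\label{inner}
\J(K)=\int_{\bd K}\Big(\frac\la2\langle x,\nu\rangle-1\Big)\,ds .
\end{equation}
Next, let $u_\theta=(\cos\theta,\sin\theta)$ and let $h_K(\theta)=\max_{x\in K}\langle x,u_\theta\rangle$ be the support function. We use the classical formulas (see \cite{BF,S})
$$
P(K)=\int_0^{2\pi}h_K\,d\theta,\qquad |K|=\frac12\int_0^{2\pi}(h_K^2-h_K'^2)\,d\theta,
$$
which pass from smooth to general convex bodies by approximation. The first shows that the perimeter of convex sets is strictly increasing under inclusion. The function $h_K$ is Lipschitz. Wherever it is differentiable, the maximum defining it is attained only at $x_K=h_Ku_\theta+h_K'u_{\theta+\pi/2}$, which is therefore an extreme point of $K$. Since $|x_K|^2=h_K^2+h_K'^2$, we obtain
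\begin{equation}\label{outer}
\J(K)=\int_0^{2\pi}\Big(\la h_K^2-h_K-\frac\la2|x_K|^2\Big)\,d\theta .
\end{equation}
For $\langle x,\nu\rangle=a$ the integrand of \eqref{inner} changes sign at $\la=2/a$, while the derivative of $t\mapsto\la t^2-t$ at $t=b$ changes sign at $\la=1/(2b)$.

The proof in \cite{BH}, the only one we know for the whole range of $\la$, starts from \cite[Theorem 2.1]{LN}, which says that minimizers are locally polygonal in the open ring. It then excludes circular arcs and classifies the possible sides. Finally, it shows that there are finitely many sides by writing first and second order conditions for the possibly infinite family of their central angles. The two discs are obtained from this classification and from further perturbations.

Here each disc follows at once from \eqref{inner} or \eqref{outer}. For the polygonal case we replace an arc of the boundary either by its chord or by the tangents at its endpoints. The point is that, unless the arc already is one of these two curves, \emph{at least one of the two replacements strictly decreases $\J$} (Lemma \ref{dichotomy}). This takes the place of the theorem of \cite{LN}. Near the two circles only one replacement need be admissible, and \eqref{inner} or \eqref{outer} shows that it is the right one. Circular arcs and accumulating vertices are thus excluded together.

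The moves themselves are not new. Chords and tangents are used against circular arcs in \cite[Theorem 2.1]{BH}, and the sliding of a vertex in Step 2 of our Theorem \ref{inside} comes from \cite[Theorem 2.6]{BH}. The estimate behind Lemma \ref{dichotomy} is close to the reverse isoperimetric inequalities in a triangle of A.~Henrot, A.~Lemenant and I.~Lucardesi \cite[Proposition 6.11]{HLL} and of R.~Ait El Manssour, Z.~Fattah and I.~Ftouhi \cite{AFF}. Those are proved by reduction to polygons, whereas the estimate we need follows from two inclusions. No result of these papers is used below.

\section{Main results}

\subsection{First characterizations}

Let $\ring=\{a<|x|<b\}$ be the open ring and let $\oo\in\Cab$. A \emph{side} of $\oo$ is a maximal segment of positive length contained in $\bd\oo$. We orient $\bd\oo$ counterclockwise and say that it is \emph{straight after} (or \emph{before}) a point $A$ if it contains a segment of positive length starting (or ending) at $A$. A reflection of the ring preserves Problem \eqref{PB} and exchanges these two notions, so we only ever need to prove the first.

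\begin{theorem}\label{inside}
Let $\la>0$ and let $\oo$ solve \eqref{PB}. Then:
\begin{enumerate}
\item $\bd\oo$ is straight before and after each of its points in $\ring$;
\item every side of $\oo$ with an endpoint in $\ring$ touches $D_a$.
\end{enumerate}
\end{theorem}

All our competitors come from the following construction.

\begin{definition}
A nondegenerate triangle $T=ABC$ \emph{supports} $\oo$ if $A,B\in\bd\oo$ and the lines $AC$ and $BC$ are supporting lines of $\oo$. It is \emph{proper} if $\oo\cap T$ is neither the segment $[AB]$ nor $T$. We denote by $\oo^-$ the intersection of $\oo$ with the closed half-plane bounded by $AB$ which does not contain $C$, and we set $\oo^+=\oo\cup T$.
\end{definition}

The set $\oo^-$ is convex. So is $\oo^+$: it lies in the angle $ACB$, hence any segment joining $\oo^-$ to $T$ meets $[AB]$. Moreover
\begin{equation}\label{admissible}
\oo^-\in\Cab\ \text{ if }\ T\cap D_a=\emptyset,\qquad\qquad
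\oo^+\in\Cab\ \text{ if }\ T\subseteq D_b .
\end{equation}
We need two lemmas, which are proved at the end of this subsection.

\begin{lemma}\label{dichotomy}
If $\la>0$ and $T$ is a proper supporting triangle of $\oo$, then
$$
\min\{\J(\oo^-),\J(\oo^+)\}<\J(\oo).
$$
\end{lemma}

\begin{lemma}\label{small}
Assume that $\bd\oo$ is not straight after $A$. For $B\in\bd\oo$ following $A$ closely enough, the forward tangent at $A$ and the backward tangent at $B$ meet at a point $C$ such that $T=ABC$ is a proper supporting triangle, obtuse at $C$. The set $\oo\cap T$ is bounded by $[AB]$ and by the arc of $\bd\oo$ from $A$ to $B$, and $T$ shrinks to $A$ as $B\to A$.
\end{lemma}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!20] (0,0) .. controls (1.067,1.6) and (2.4,1.6) .. (4,0) -- cycle;
\draw[thick] (0,0) .. controls (1.067,1.6) and (2.4,1.6) .. (4,0);
\draw (0,0) node[left]{$A$} -- (4,0) node[right]{$B$} -- (1.6,2.4) node[above]{$C$} -- cycle;
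\draw[dashed] (0.8,1.2) -- (2.8,1.2);
\draw[dashed] (0,0) -- (1.8,1.2) node[above]{$X$} -- (4,0);
\node at (1.85,0.45) {$S$};
\node at (2,-0.7) {(a)};
\begin{scope}[xshift=6.8cm,yshift=0.3cm]
\fill[gray!20] (-0.4,0.4) -- (0,1) -- (4,1) -- cycle;
\draw[thick] (-0.85,-0.275) -- (0,1) -- (4,1) -- (4.8,-0.2);
\draw[dashed] (0,1) -- (0.4,1.6) -- (4,1) -- (-0.4,0.4);
\node[left] at (-0.4,0.45) {$A$};
\node[above left] at (0,0.95) {$Q$};
\node[above] at (0.4,1.6) {$C$};
\node[above right] at (4,1) {$B$};
\node at (2,0.1) {$\oo$};
\node at (2,-1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The set $S=\oo\cap T$ lies between a triangle and a trapezoid. (b) The supporting triangle used in Step 2 below.}\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem \ref{inside}]
By Lemma \ref{dichotomy} and \eqref{admissible}, no proper supporting triangle of $\oo$ is contained in $D_b\setminus D_a$. We show that there is such a triangle if either assertion fails.

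\smallskip
Step 1: assertion (1). If $\bd\oo$ is not straight after $A\in\ring$, Lemma \ref{small} gives a proper supporting triangle contained in $\ring$.

\smallskip
Step 2: assertion (2). Suppose that a side $[QB]$, with $Q\in\ring$, misses $D_a$. The set $\oo$ has a supporting line at $B$ other than $QB$. Indeed, if $B\in\bd D_b$ we take the tangent to $D_b$, and if $B\in\ring$ we take the line of the other side at $B$, which exists by Step 1. Hence $\oo$ lies in an angle with vertex $B$ and opening less than $\pi$, one edge of which is the ray $BQ$.

By Step 1 there is also a second side at $Q$. Take $A$ on this side and $C$ on its extension beyond $Q$, both at distance $\ep$ from $Q$ (Figure \ref{fig}(b)). The line $AC$ supports $\oo$. So does $BC$ for small $\ep$, because replacing the ray $BQ$ by the ray $BC$ widens the above angle only slightly. The supporting triangle $ABC$ is proper, since $Q\notin[AB]$ and $C\notin\oo$. For small $\ep$ its vertices belong to $D_b$, and it misses $D_a$ because it lies within distance $\ep$ of $[QB]$.
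\end{proof}

\begin{proof}[Proof of Lemma \ref{dichotomy}]
Let $S=\oo\cap T$, and let $X$ be a point of $S$ farthest from the line $AB$. Write its distance from this line as $t$ times that of $C$. Since $T$ is proper, $0<t<1$. Let $Z$ be the trapezoid with base $[AB]$ cut from $T$ by the parallel to $AB$ through $X$ (Figure \ref{fig}(a)). Then
$$
ABX\subseteq S\subseteq Z,
$$
and at least one inclusion is strict, as $Z$ is not a triangle. Counting the perimeter of a segment as twice its length, we have
$$
|ABX|=t\,|T|,\qquad P(Z)=(1-t)\,P([AB])+t\,P(T).
$$
Area and perimeter are strictly increasing and $\la>0$, so
$$
\J(S)>\la|ABX|-P(Z)=(1-t)\,\J([AB])+t\,\J(T).
$$
On the other hand, $\oo^-$ and $\oo^+$ are obtained from $\oo$ by replacing $S$ with $[AB]$ and with $T$. Thus
$$
\J(\oo^-)-\J(\oo)=\J([AB])-\J(S),\qquad \J(\oo^+)-\J(\oo)=\J(T)-\J(S),
$$
and we conclude that $(1-t)\J(\oo^-)+t\J(\oo^+)<\J(\oo)$.
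\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
In suitable orthonormal coordinates $A=(0,0)$, and the boundary just after $A$ is the graph of a convex function $f$ on $[0,\delta)$ with $f(0)=f'_+(0)=0$, the set $\oo$ lying above it. By assumption $f$ is linear on no interval $[0,s]$. Hence $0<f(s)/s<f'_-(s)$ for $0<s<\delta$, and the backward tangent at $B=(s,f(s))$ meets the horizontal axis at $C=(c,0)$ with $0<c<s$. The triangle $T=ABC$ supports $\oo$, is obtuse at $C$ and lies in $[0,s]\times[0,f(s)]$. The set $\oo\cap T$ is the region between the graph and its chord $[AB]$. It is not reduced to the chord, and it does not contain $C$ because $f(c)>0$.
\end{proof}

\subsection{Optimal shape for intermediate values of $\la$}

We now deal with the points of $\bd\oo$ on the two circles.

\begin{theorem}\label{contact}
Let $\frac1{2b}<\la<\frac2a$ and let $\oo$ solve \eqref{PB}. Then $\bd\oo$ is straight before and after each of its points.
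\end{theorem}

\begin{corollary}\label{polygon}
If $\frac1{2b}<\la<\frac2a$, every solution of \eqref{PB} is a polygon.
\end{corollary}

\begin{proof}
By Theorem \ref{contact}, each point of $\bd\oo$ has a neighbourhood in $\bd\oo$ made of two segments. By compactness, finitely many of these cover $\bd\oo$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contact}]
Suppose that $\bd\oo$ is not straight after $A$. By Theorem \ref{inside}, $|A|=a$ or $|A|=b$. Since a boundary arc without extreme points is a segment, we may apply Lemma \ref{small} with an extreme point $B$ as close to $A$ as we wish. Let $T=ABC$ be the resulting triangle and $\Gamma\subseteq T$ the arc from $A$ to $B$. A side overlapping $\Gamma$ can extend neither beyond $B$, which is extreme, nor beyond $A$, after which $\bd\oo$ is not straight. Therefore, by Theorem \ref{inside}(1),
\begin{equation}\label{reached}
\text{every point of $\Gamma\cap\ring$ is reached along a side contained in $\Gamma$.}
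\end{equation}

\smallskip
Case 1: if $|A|=a$, then $\oo^+$ is better than $\oo$.

Take $B$ so close to $A$ that $T$ lies in the interior of $D_b$; then $\oo^+\in\Cab$. A supporting line of $\oo$ which meets $D_a$ is tangent to $D_a$. In particular a side contained in $\Gamma$ has at most one point in $D_a$. It thus has an endpoint in $\ring$, and it touches $D_a$ by Theorem \ref{inside}(2). By \eqref{reached}, the backward tangent at every point of $\Gamma\setminus\{A\}$ is then tangent to $D_a$. This includes the line $BC$, and the line $AC$ is tangent to $D_a$ as well.

Hence $\langle x,\nu\rangle=a$ almost everywhere on $\Gamma$ and on the broken line $ACB$ which replaces it in $\bd\oo^+$. Formula \eqref{inner} gives
$$
\J(\oo^+)-\J(\oo)=\Big(\frac{\la a}2-1\Big)\big(P(\oo^+)-P(\oo)\big)<0,
$$
a contradiction.

\smallskip
Case 2: if $|A|=b$, then $\oo^-$ is better than $\oo$.

Take $B$ so close to $A$ that $T\cap D_a=\emptyset$ and $|A-B|<b-\frac1{2\la}$; then $\oo^-\in\Cab$. By \eqref{reached}, an extreme point of $\oo$ in $\Gamma\cap\ring$ would be an endpoint of a side missing $D_a$, against Theorem \ref{inside}(2). So all extreme points of $\oo$ on $\Gamma$, including $B$, lie on $\bd D_b$.

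We compare the integrands of \eqref{outer} at an angle $\theta$ where both support functions are differentiable. Write $u=u_\theta$, and let $h,x$ and $h^-,x^-$ be the values of $h_K,x_K$ at $\theta$ for $K=\oo$ and $K=\oo^-$. If $h^-=h$, then $x^-=x$ by uniqueness, and the integrands agree.

Suppose that $h^-<h$. Then $x\in\Gamma\setminus\{A,B\}$. The segment $[x^-x]$ meets $[AB]$ at a point of $\oo^-$ where $\langle\cdot,u\rangle\ge h^-$, and by uniqueness this point is $x^-$. Being extreme, $x^-$ is $A$ or $B$. Consequently
$$
|x^-|=|x|=b .
$$
As $x\in T$ sees $[AB]$ under an obtuse angle, it lies on the shorter arc of $\bd D_b$ between $A$ and $B$. The function $\langle\cdot,u\rangle$ is larger at $x$ than at both ends of this arc. Its maximum on the arc is therefore attained at an interior point, which must be $bu$. Thus $|A-bu|\le|A-B|$, and
$$
h>h^-\ge\langle A,u\rangle\ge b-|A-B|>\frac1{2\la}.
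$$
Since $t\mapsto\la t^2-t$ is strictly increasing for $t\ge\frac1{2\la}$, the integrand for $\oo^-$ is strictly smaller than the one for $\oo$.

The set of angles where $h^-<h$ is open, and it is nonempty because $\oo^-\ne\oo$. Hence $\J(\oo^-)<\J(\oo)$, again a contradiction.
\end{proof}

\subsection{The two discs}

The remaining cases of Theorem \ref{main} require no perturbation.

\begin{theorem}\label{discs}
The only solution of \eqref{PB} is $D_b$ if $0\le\la\le\frac1{2b}$, and $D_a$ if $\la>\frac2a$.
\end{theorem}

\begin{proof}
Let $\oo\in\Cab$. If $0\le\la\le\frac1{2b}$, then $t\mapsto\la t^2-t$ is strictly decreasing for $t\le b$. Since $h_\oo\le b$ and $|x_\oo|\le b$, formula \eqref{outer} gives
$$
\J(\oo)\ge2\pi\Big(\la b^2-b-\frac\la2b^2\Big)=\J(D_b),
$$
and equality forces $h_\oo\equiv b$, that is $\oo=D_b$.

If $\la>\frac2a$, we use $\langle x,\nu\rangle\ge a$ in \eqref{inner} and get
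$$
\J(\oo)\ge\Big(\frac{\la a}2-1\Big)P(\oo)\ge\Big(\frac{\la a}2-1\Big)P(D_a)=\J(D_a).
$$
The second inequality is strict unless $\oo=D_a$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remark}\label{critical}
For $\la=2/a$, formula \eqref{inner} gives $\J(\oo)\ge0=\J(D_a)$, which is the classical inequality $2|\oo|\ge aP(\oo)$ of \cite{BF} with its usual proof. The solutions are exactly the sets of $\Cab$ whose tangent lines at almost all boundary points touch $D_a$, in agreement with \cite[Remark 2.10]{BH}.
\end{remark}

\section{Some related problems}

\subsection{Other constraints and local minimizers}

Each use of \eqref{inner} above involves only the centre of the small disc, and each use of \eqref{outer} only the centre of the large one. Choosing the origin accordingly, we see that Theorem \ref{main} holds for any disc of radius $a$ contained in the interior of a disc of radius $b$, concentric or not. Moreover, the competitors in Theorems \ref{inside} and \ref{contact} can be taken arbitrarily close to $\oo$. Hence Corollary \ref{polygon} also holds for local minimizers with respect to the Hausdorff distance.

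\subsection{An inequality with remainder}

For a convex body $\oo\subseteq D_b$, formula \eqref{outer} with $\la=1/(2b)$ reads
$$
|\oo|-b\,\big(2P(\oo)-3\pi b\big)=\int_0^{2\pi}\Big((b-h_\oo)^2+\frac12\big(b^2-|x_\oo|^2\big)\Big)\,d\theta\ \ge0 .
$$
When $D_b$ is the circumscribed disc of $\oo$, this is the inequality between area, perimeter and circumradius of \cite[Proposition 5.3]{BH}, with an exact expression for its deficit.

\end{document}
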